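\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\len}{len}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\cP}{{\cal P}}
\newcommand{\Hloc}{H^1_{\rm loc}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} #2\par\smallskip}

\begin{document}

\begin{center}
{\bf Unconditional descent on a Jacobian using functions on the curve}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
Math Subject Classification (primary): 11G30, (secondary): 11G10, 11R34,
14G25, 14H40, 20J06

\bigskip
\noindent
{\bf Abstract}

Schaefer showed that functions on a curve compute a Selmer group of its
Jacobian when two assumptions hold. The first says that there are enough
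rational divisors, and the second that a map on cohomology is injective. We
remove both. For every curve and every isogeny onto its Jacobian, separable
or not, we give a formula for the coboundary map in terms of functions on the
curve. It leads to an algorithm for the Selmer group that terminates over
every global field. We also find how much Schaefer's original map can lose.
For multiplication by a prime $p$ on a Jacobian of dimension $g$ over a number
field, with the best choice of functions, its kernel has dimension at most
$g(g-1)$, and this is attained for every $g$ and $p$. The same number is the
optimal bound for the failure of local-global divisibility by $p$ on abelian
varieties.

\section{Introduction}

Most computations of Selmer groups of Jacobians proceed by evaluating
functions on the curve at divisors. A general framework for this was given by
Schaefer \cite{Sc}. Let $C$ be a smooth, projective, geometrically connected
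curve of genus $g\geq 1$ over a field $K$, with Jacobian $J$. Let
$\phi:A\rightarrow J$ be an isogeny over $K$ whose kernel $M=A[\phi]$ is
killed by the positive integer $q$. Let $\delta$ be the coboundary map from
$J(K)/\phi A(K)$ to $H^1(K,M)$.

In \cite{Sc}, $K$ is a number field and $q$ is a prime power. One chooses a
Galois-stable set of divisors $D_i$ whose classes generate the dual of $M$,
and functions $f_i$ with divisors $qD_i$. Evaluating the $f_i$ gives a map to
$L^*/L^{*q}$ for an \'etale algebra $L$. The main theorem
\cite[Theorem 2.3]{Sc} identifies this map with $w\circ\delta$, where $w$ is
induced by the Weil pairing. It requires Assumption~I, that rational divisors
represent all of $J(k)/\phi A(k)$ for $k=K$ and for the relevant completions.
To obtain the Selmer group one also needs Assumption~II, that $w$ is injective
on $H^1(k,M)$ for these fields. Either assumption can fail. Later work,
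notably by Bruin, Poonen and Stoll \cite{BPS} and Creutz \cite{Cr}, shows how
to work around the second, and in certain cases the first, when $q$ is prime
to the characteristic.

In Section~\ref{alg} we give a formula for $\delta$ that needs no assumption
on $K$, $C$ or $\phi$ (Theorem~\ref{main}). Neither the point of $J$ nor the
torsion classes have to contain rational divisors. We deduce that the Selmer
group can be computed from functions on $C$ for every isogeny over every
global field (Theorem~\ref{algthm}).

That formula takes values in a subquotient of $(L\otimes L)^*$. In
Section~\ref{ass} we ask what happens if one keeps the smaller target
$L^*/L^{*q}$ and drops Assumption~II. If $q=p$ is a prime other than the
characteristic and $\deg\phi=p^n$, then for the best choice of divisors the
kernel of $w$ has dimension at most $\lfloor (n-1)^2/4\rfloor$. For
multiplication by $p$ this is $g(g-1)$, and equality occurs for all $g$ and
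$p$ (Theorem~\ref{sharp}). We also show that, over a number field, the
original algorithm run at level $p^{l+c}$ always recovers the information in
a true $p^l$-descent, with $c$ independent of $l$ (Theorem~\ref{deep}).

Section~\ref{ex} contains an example in which Assumption~I fails. In
Section~\ref{lit} we compare these results with the literature.

\section{The algorithm}
\label{alg}

Cohomology of group schemes is flat cohomology, which is Galois cohomology if
$q$ is invertible in $K$. The class $\delta(x)$ is that of the $M$-torsor
$\phi^{-1}(x)$. If $K$ is a global field, the Selmer group $S^{\phi}(K,A)$
consists of the classes in $H^1(K,M)$ that restrict into $\delta(J(K_v))$ at
every place $v$. Until Section~\ref{comp} the field $K$ is arbitrary. The
letter $k$ denotes any field containing $K$.

\subsection{The construction of $L$ and $F$}

\step{1}{Find the group scheme $\Psi\subset J$ dual to $M$, and its
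coordinate ring $L$.}

The kernel of the dual isogeny $\hat\phi:\hat J\rightarrow\hat A$ is the
Cartier dual of $M$. The line bundle on $J$ attached to a character $\chi$ has
as local sections the functions $G$ on $A$ with $G(a+m)=\chi(m)G(a)$; see
\cite[\S 15]{Mu}. Pulling back along an Abel-Jacobi map gives a
$K$-isomorphism $\hat J\rightarrow J$, independent of the base point
\cite[\S 6]{Mi1}. Let $\Psi$ be the image of $\ker\hat\phi$. Then $L$ is a
$K$-algebra of dimension $\deg\phi$, not necessarily reduced. Write
$L_k=L\otimes_K k$.

Let $U=\Res_{L/K}\Gm$ be the group of invertible functions on $\Psi$. Duality
gives an embedding $w:M\rightarrow U$ whose image is the group of characters
of $\Psi$. When $q$ is invertible, this is the map $w$ of \cite{Sc} for the
spanning set $\Psi$, up to the sign convention for the Weil pairing. Let $Z$
be the group of invertible functions $z$ on $\Psi\times\Psi$ satisfying
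\[
z(s,t)=z(t,s),\qquad z(s,t)\,z(s+t,t')=z(s,t+t')\,z(t,t').
\]
Thus $Z(k)\subset (L\otimes L\otimes k)^*$. Define
$\partial:U\rightarrow Z$ and $N:Z\rightarrow U$ by
\[
(\partial u)(s,t)=\frac{u(s)u(t)}{u(s+t)},\qquad
(Nz)(s)=\prod_{j=0}^{q-1}z(s,js).
\]
The following lemma is known; see \cite{Wa,CFOSS,Br}.

\begin{lemma}
\label{H1}
Sending $z$ to the torsor $\partial^{-1}(z)$ gives an isomorphism
$Z(k)/\partial L_k^*\cong H^1(k,M)$. We have $N\partial u=u^q$ and
$\partial Nz=z^q$. The map $N:H^1(k,M)\rightarrow L_k^*/L_k^{*q}$ is the one
induced by $w$ and the Kummer isomorphism.
\end{lemma}

\begin{proof}
A point of $Z$ is the factor set of a commutative extension of $\Psi$ by
$\Gm$. Such extensions split locally in the flat topology \cite{Wa}. So
$0\rightarrow M\rightarrow U\rightarrow Z\rightarrow 0$ is exact, and
$H^1(k,U)\subset{\rm Pic}(L_k)=0$ gives the isomorphism. The product
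$N\partial u$ telescopes to $u^q$. Writing $z=\partial u$ locally gives
$\partial Nz=z^q$. Finally, $\partial^{-1}(z)$ embeds equivariantly in the
torsor of $q$th roots of $Nz$.
\end{proof}

\step{2}{Find a divisor $D$ representing $\Psi$, and the functions $r$ and
$\gamma_\sigma$.}

Choose a finite Galois extension $K'/K$, with group $\Gamma$, and a point
$O\in C(K')$. Over $K'$, the inclusion $\Psi\rightarrow J$ is the class of a
Cartier divisor $D$ on $C\times\Psi$. We think of $D$ as a family of degree 0
divisors $D_s$ with $[D_s]=s$. Since finite $K'$-schemes have trivial Picard
group, there are invertible elements $r$ of $K'(C)\otimes_K L\otimes_K L$ and
$\gamma_\sigma$ of $K'(C)\otimes_K L$ with divisors
\[
(r(s,t))=D_s+D_t-D_{s+t},\qquad (\gamma_\sigma)={}^\sigma\! D-D
\quad(\sigma\in\Gamma).
\]

The avoidance set $\Sigma$ is the finite set of closed points of the
$K$-curve $C$ lying under the support of $D$. We call a divisor on $C$, over
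any extension of $K$, good if it has degree 0 and avoids $\Sigma$. The
functions $r$ and $\gamma_\sigma$ can be evaluated at good divisors, and the
values do not depend on how the functions are scaled. We can also evaluate at
$D$ a function $h$ on $C$ that is a unit along $\Sigma$. To do so, write
$D=D^+-D^-$ with $D^\pm$ effective, finite and flat over $\Psi$, and supported
over $\Sigma$. Then put
\[
h(D)={\rm Norm}_{D^+/\Psi}(h)\,/\,{\rm Norm}_{D^-/\Psi}(h).
\]

\step{3}{Define the map $F$.}

Let $x\in J(k)$ and let $k'=K'\otimes_K k$, with its action of $\Gamma$.
Since $C$ has a point over $k'$, the class $x$ contains a good divisor $E$
defined over $k'$. Choose functions $h_\sigma$ over $k'$ with
$(h_\sigma)={}^\sigma\! E-E$. Then find $u\in (L\otimes_K k')^*$ satisfying
the linear equations
\begin{equation}
\label{u}
{}^\sigma u=\gamma_\sigma(E)\,h_\sigma({}^\sigma\! D)\,u
\qquad(\sigma\in\Gamma),
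\end{equation}
and put
\[
F(x)=r(E)/\partial u.
\]
If $D$ and $E$ are defined over $k$, we can take $u=1$.

\subsection{Equality of $F$ and $\delta$}

Let $\cP$ be the quotient of $A\times U$ by the subgroup of pairs $(m,w(m))$
with $m\in M$. It is a commutative algebraic group over $K$, which we write
multiplicatively. The map $(a,u)\mapsto\phi(a)$ makes $\cP$ an extension of
$J$ by $U$. The map $(a,u)\mapsto\partial u$ defines a surjective
homomorphism $\rho:\cP\rightarrow Z$ with kernel $A$.

\begin{lemma}
\label{lift}
If $y\in\cP(k)$ lies over $x\in J(k)$, then $\rho(y)$ represents $\delta(x)$.
\end{lemma}

\begin{proof}
For each point $a$ of $\phi^{-1}(x)$, with values in any $k$-algebra, there is
a unique point $u_a$ of $U$ with $y=(a,u_a)$. We have $\partial u_a=\rho(y)$
and $u_{a+m}=w(m)u_a$. So $a\mapsto u_a$ is an isomorphism of torsors from
$\phi^{-1}(x)$ to $\partial^{-1}(\rho(y))$.
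\end{proof}

The local sections of $\cP\rightarrow J$ are given by the $U$-valued functions
$G$ on $A$ with $G(a+m)=w(m)G(a)$. By Step~1, these are the trivializations of
the tautological line bundle on $J\times\Psi$. This bundle pulls back to
${\cal O}(D)$ under $P\mapsto[P-O]$. The rational section 1 of ${\cal O}(D)$
therefore gives a $K'$-morphism
\[
\theta:C\setminus\Sigma\rightarrow\cP
\]
lifting $P\mapsto[P-O]$. If $V\subset C$ is open and $d$ is an equation for
$D$ on $V\times\Psi$, then $\theta/d$ extends to a morphism on $V$. We extend
$\theta$ multiplicatively to divisors avoiding $\Sigma$. On effective divisors
of a given degree this is a morphism from a symmetric power, so it respects
fields of definition.

\begin{lemma}
\label{recip}
If $(h)$ is a good divisor, then $\theta((h))=h(D)$.
\end{lemma}

\begin{proof}
We may work over an algebraically closed field and assume that $h$ is not
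constant. Regard $h$ as a finite flat map $C\rightarrow{\bf P}^1$. Then
\[
T(t)=\theta(h^*t-h^*\infty)
\]
is a morphism from ${\bf P}^1\setminus h(\Sigma)$ to $\cP$. It takes values in
$U$, because $h^*t-h^*\infty$ is principal. Let $\chi^\pm(t)$ be the
characteristic polynomial of $h$ on the coordinate ring of $D^\pm$, regarded
as a locally free module on $\Psi$.

Every point of ${\bf A}^1$ has a neighborhood $V$ such that $D^\pm$ have
equations $d^\pm$ on $h^{-1}(V)\times\Psi$. There $T$ is the product of
${\rm Norm}_h(d^+)/{\rm Norm}_h(d^-)$ and a morphism $V\rightarrow U$. Both
${\rm Norm}_h(d^\pm)$ and $\chi^\pm$ generate the zeroth Fitting ideal of
$h_*{\cal O}_{D^\pm}$ on $V\times\Psi$, so they differ by a unit. Hence
$T\chi^-/\chi^+$ is a morphism ${\bf A}^1\rightarrow U$.

The $\chi^\pm$ are monic of the same degree, so this morphism extends to
$\infty$ with value 1. As $U$ is affine, it is constant. Therefore
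$\theta((h))=T(0)=\chi^+(0)/\chi^-(0)=h(D)$.
\end{proof}

\begin{thm}
\label{main}
Let $K$ be any field, $\phi:A\rightarrow J$ any isogeny over $K$, and $k$ any
extension of $K$. For every $x\in J(k)$ the equations {\rm (\ref{u})} have an
invertible solution, $F(x)$ lies in $Z(k)$, and
\[
F(x)=\delta(x)\quad\mbox{in}\quad Z(k)/\partial L_k^*=H^1(k,A[\phi]).
\]
In particular, $F$ induces an injective homomorphism on all of
$J(k)/\phi A(k)$, independent of the choices made.
\end{thm}

\begin{proof}
The quotient ${}^\sigma\theta/\theta$ lifts a constant map to $J$. Up to a
constant in $\cP(K')$ it is thus a rational map to $U$, with divisor
${}^\sigma\! D-D$. So it agrees with $\gamma_\sigma$ on good divisors. Now
apply Lemma~\ref{recip} to ${}^\sigma\theta$. For good divisors $E_1$, $E_2$
with $E_2-E_1=(h)$ we get
\begin{equation}
\label{change}
({}^\sigma\theta)(E_2)=\gamma_\sigma(E_1)\,h({}^\sigma\! D)\,\theta(E_1).
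\end{equation}
Taking $E_1=E$ and $E_2={}^\sigma\! E$ gives
\[
\gamma_\sigma(E)\,h_\sigma({}^\sigma\! D)={}^\sigma(\theta(E))/\theta(E).
\]
The left side is therefore a cocycle of $\Gamma$ with values in
$(L\otimes k')^*$. By Galois descent, $H^1(\Gamma,(L\otimes k')^*)$ embeds in
${\rm Pic}(L_k)=0$. Hence $u$ exists.

The point $y=\theta(E)/u$ is fixed by $\Gamma$. So it belongs to $\cP(k)$, and
it lies over $x$. If $d$ is a local equation for $D$, then
$(\rho\circ\theta)/\partial d$ is a unit. Thus $\rho\circ\theta$ has the same
divisor as $r$, and the two agree on good divisors. This gives
$\rho(y)=r(E)/\partial u=F(x)$, and Lemma~\ref{lift} finishes the proof.
\end{proof}

\begin{cor}
\label{old}
The function $f=Nr$ has divisor $qD$. For every $x\in J(k)$, the image of
$\delta(x)$ under $w$ in $L_k^*/L_k^{*q}$ is $f(E)/u^q$.
\end{cor}

\begin{proof}
The divisor of $Nr$ telescopes to $qD$. Now apply $N$ to
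Theorem~\ref{main} and use Lemma~\ref{H1}.
\end{proof}

This is \cite[Theorem 2.3]{Sc} without Assumption~I. The factor $u^q$ cannot
be left out, as Section~\ref{ex} shows.

\subsection{Computing the Selmer group}
\label{comp}

Let $K$ be a global field. In this subsection $q$ is invertible in $K$. Let
$S$ be a non-empty finite set of places containing the archimedean places,
those dividing $q$, and those where $C$ has bad reduction. The Selmer group is
cut out by the conditions at $S$ from the group $H^1(K,M;S)$ of classes
unramified outside $S$ \cite[Chapter I, \S 6]{Mi2}.

\step{4}{List $H^1(K,M;S)$.}

Let $L(S,q)\subset L^*/L^{*q}$ be the finite group of classes whose valuations
outside $S$ are divisible by $q$. It is found from the class groups and
$S$-units of the factors of $L$. Since $L$ is unramified outside $S$, and
$\partial^{-1}(z)$ consists of $q$th roots of $Nz$, the class of $z$ is
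unramified outside $S$ exactly when $Nz\in L(S,q)$.

For a representative $\ell$ of each element of $L(S,q)$, list the $q$th roots
$z$ of $\partial\ell$ in $L\otimes L$. Keep those that lie in $Z(K)$ and
satisfy $Nz=\ell$. Every class in $H^1(K,M;S)$ occurs, because if
$Nz=\ell u^q$ we may replace $z$ by $z/\partial u$.

Over $k=K$ or $K_v$, the class of $z$ is trivial exactly when one of the
finitely many $q$th roots $u\in L_k$ of $Nz$ has $\partial u=z$. Since
$\partial u/z$ is in any case a $q$th root of unity, finite precision suffices
for this test over $K_v$.

\step{5}{For each $v\in S$, find generators of $J(K_v)/\phi A(K_v)$.}

With $|\cdot|_v$ the normalized absolute value, we have
\[
\#J(K_v)/qJ(K_v)=|q|_v^{-g}\,\#J(K_v)[q];
\]
see \cite[Propositions 2.4 and 2.5]{Sc} and \cite[Chapter I, \S 3]{Mi2}.
Enumerate the points of $J$ over finite extensions $k$ of $K$ inside $K_v$.
They are given by divisors over $K'\otimes k$ with $\Gamma$-invariant class.
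These points are dense in $J(K_v)$ and $qJ(K_v)$ is open, so eventually they
generate $J(K_v)/qJ(K_v)$. We can tell when this has happened, because the map
$F$ for multiplication by $q$ is injective. The same points generate
$J(K_v)/\phi A(K_v)$.

\step{6}{Keep those classes from Step~4 that lie in $F(J(K_v))$ for all
$v\in S$.}

By Theorem~\ref{main}, what remains is $S^\phi(K,A)$.

\subsection{Extension to isogenies of degree divisible by the characteristic}

For these isogenies the groups in Steps 4 and 5 can be infinite. We replace
Step~4 by a bound on heights, and Step~5 by a solubility test on divisors. We
make no claim about the efficiency of this part.

\begin{thm}
\label{algthm}
For every global field $K$, curve $C$ and isogeny $\phi:A\rightarrow J$, the
group $S^\phi(K,A)\subset Z(K)/\partial L^*$ can be computed from $C$ and the
data of Steps 1 and 2, by an algorithm that always terminates. If $q$ is
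invertible in $K$, the only class groups and unit groups required are those of
the factors of $L$.
\end{thm}

\begin{proof}
By Section~\ref{comp}, we need only treat a function field $K$. We first find
a finite subset of $Z(K)$ representing all Selmer classes, and then test its
elements. Duplicates are removed by solving the zero-dimensional systems
$\partial u=z_1/z_2$ over $K$.

{\em A finite list when $K'=K$.} Embed $C$ in projective space. Cover it by
finitely many open sets $V_j=\{G_j\neq 0\}$, for forms $G_j$ of one degree,
such that $D$ has an equation $d_j$ on $V_j\times\Psi$. Then
$r_j=r/\partial d_j$ is a unit on $V_j\times\Psi^2$. Fix a $K$-basis of $L$.
The Nullstellensatz gives computable constants $B_v$, equal to 1 for almost
all $v$, with the following property. If $P\in C(\overline{K_v})$ and $j=j(P)$
maximizes $|G_j(P)|_v$, then the coordinates of $r_j(P)^{\pm 1}$ have absolute
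value at most $B_v$.

By Riemann-Roch, any $x\in J(K_v)$ is $[P_1+\cdots+P_g-gO]$ with $\sum P_i$
defined over $K_v$. Lift each closed point $P$ of this divisor to $\cP$ by
$\theta/d_{j(P)}$. Lemma~\ref{lift} then shows that $\delta(x)$ is represented
by
\[
\omega=\prod_{i=1}^g r_{j(P_i)}(P_i)/r_{j(O)}(O).
\]
So the coordinates of $\omega^{\pm 1}$ obey computable bounds, independent of
$x$ and equal to 1 for almost all $v$.

Suppose $z\in Z(K)$ represents a Selmer class. Then
$z=\omega_v\,\partial u_v$ for every $v$, with $\omega_v$ obeying these
bounds. For almost all $v$ we may take $\omega_v=z$ and $u_v=1$. Thus
$u=(u_v)$ lies in $(L\otimes{\bf A}_K)^*$, where ${\bf A}_K$ is the adele
ring. We are free to multiply $u$ by $\ell\in L^*$ and $z$ by $\partial\ell$.

Let $\mathfrak n$ be the nilradical of $L$. The equation
$Nz=N(\omega_v)u_v^q$ and the product formula bound the degree of the idele
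defined by $u$ in each factor of $L/\mathfrak n$. By Riemann-Roch in these
function fields, we can move $u$ modulo $\mathfrak n$ into a computable
compact set of ideles. Next, ${\bf A}_K$ is the sum of $K$ and a computable
compact set. Apply this successively to the vector spaces
$(1+\mathfrak n^j)/(1+\mathfrak n^{j+1})\cong\mathfrak n^j/\mathfrak n^{j+1}$.
This moves $u$ itself into a computable compact subset of
$(L\otimes{\bf A}_K)^*$. The coordinates of $z$ then lie in a computable
Riemann-Roch space of $K$, which is a finite set.

{\em A finite list in general.} Make the list over $K'$. For each $z'$ on it,
find the cocycles $c:\Gamma\rightarrow U(K')$ with
$\partial c_\sigma={}^\sigma z'/z'$. There are finitely many, since
$\partial$ has finite fibers. For each, solve ${}^\sigma u=c_\sigma u$ and
record $z'/\partial u\in Z(K)$. A Selmer class over $K$ restricts to one over
$K'$, so it has a representative $z'/\partial u$ of this form. Another
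solution $u$ for the same cocycle gives the same class. So every Selmer class
is recorded.

{\em The test.} Given $z\in Z(K)$, let $Y=\rho^{-1}(z)$, a torsor under $A$.
By Lemma~\ref{lift} and the surjectivity of $\cP(k)\rightarrow J(k)$, the
class of $z$ lies in $\delta(J(k))$ exactly when $Y(k)\neq\emptyset$. Let $X'$
be the $K'$-variety of pairs $(B,y)$, where $B$ is an effective divisor of
degree $2g$ and $y\in Y$ lies over $[B-2gO]$. It is the projectivization of a
vector bundle on $Y_{K'}$. Let $X\subset\Res_{K'/K}X'$ be the inverse image of
$Y\subset\Res_{K'/K}Y_{K'}$. Then $X$ is smooth, projective and geometrically
connected, and $X(k)\rightarrow Y(k)$ is onto for every $k$.

We can write down $X$ using functions on $C$. Where $E=B-2gO$ is good, put
$y=\theta(E)/u$. Then $X'$ is the finite cover of the symmetric power given by
$r(E)=z\,\partial u$. A geometric point of $\Res_{K'/K}X'$ is a tuple
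$(E_\sigma,u_\sigma)_{\sigma\in\Gamma}$ of points on the conjugates of $X'$.
By (\ref{change}), it lies on $X$ exactly when there are functions $h_\sigma$
with
\[
(h_\sigma)=E_\sigma-E_1,\qquad
u_\sigma=\gamma_\sigma(E_1)\,h_\sigma({}^\sigma\! D)\,u_1.
\]
Replacing $D$ by $D+(d)$ gives another chart, with transition map
$u\mapsto d(E)u$. Any $2g\,\#\Gamma+1$ choices of $D$ whose avoidance sets are
disjoint from each other and from $O$ give charts covering $X$. Elimination
now yields equations for $X$.

It is decidable whether such a variety has points in every $K_v$. Outside a
computable finite set of places it has smooth, geometrically connected
reduction, with a point by the Lang-Weil bound, and Hensel's lemma lifts that
point. At each remaining place, search modulo increasing powers of the prime.
By smoothness and compactness, one eventually either finds a solution to which
Hensel's lemma applies or runs out of solutions.
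\end{proof}

\section{The original map without Assumption II}
\label{ass}

In this section $q=p^l$ is a prime power invertible in $K$. We study the map
$N:H^1(k,M)\rightarrow L_k^*/L_k^{*q}$ induced by $w$. By Shapiro's lemma, its
kernel consists of the classes $\xi$ such that
\begin{equation}
\label{ker}
s_*\xi=0\ \mbox{ in } H^1(k(s),\mu_q)\quad
\mbox{for every geometric point $s$ of $\Psi$.}
\end{equation}
For any other choice of divisors $D_i$ as in \cite{Sc}, the components of $w$
are restrictions of some of the $s_*\xi$. So the kernel for that choice
contains $\ker N$, and using all of $\Psi$ is the best choice.

\medskip\noindent
{\bf Definition:} Let a profinite group $G$ act on $M$. A cocycle $\xi$ is
locally trivial if $\xi(\sigma)\in(\sigma-1)M$ for all $\sigma\in G$. The
classes of such cocycles form the group $\Hloc(G,M)$ of \cite{Se,DZ1}.

\begin{prop}
\label{loc}
If $q=p$ or $\mu_q\subset k$, then
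$\ker N=\Hloc(\Gal(k^{\rm sep}/k),M)$.
\end{prop}

\begin{proof}
Suppose $\mu_q\subset k$. Then (\ref{ker}) says that $s(\xi(\sigma))=1$
whenever $\sigma$ fixes $s$. The characters $s$ fixed by $\sigma$ are exactly
those that kill $(\sigma-1)M$, so this is local triviality. If $q=p$, both
conditions can be checked over $k(\mu_p)$, because restriction to a subgroup
of index prime to $p$ is injective on $p$-primary cohomology.
\end{proof}

\subsection{The optimal bound for the kernel}

\begin{prop}
\label{bound}
If a profinite group $G$ acts continuously on an abelian group $M$ of order
$p^n$, then $\#\Hloc(G,M)\leq p^{\lfloor (n-1)^2/4\rfloor}$.
\end{prop}

\begin{proof}
Locally trivial cocycles vanish on the kernel of the action, so we may assume
that $G$ is finite. Restricting to a Sylow subgroup, we may assume that it is
a $p$-group. Write $\len V=\log_p\#V$ and $d=\len M^G$. Let $\cal Z$ be the
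group of locally trivial cocycles. The coboundaries form a subgroup of length
$n-d$.

Choose normal subgroups $1=G_0\subset\cdots\subset G_m=G$ of $G$ with each
$G_i/G_{i-1}$ of order $p$ and central in $G/G_{i-1}$. Choose
$\tau_i\in G_i\setminus G_{i-1}$. Put
\[
V_i=\{\xi(\tau_i):\ \xi\in{\cal Z},\ \xi|_{G_{i-1}}=0\},
\]
\[
a_i=\len (V_i\cap M^G),\qquad b_i=\len V_i-a_i,\qquad
y_i=\len (M^{G_i}/M^G).
\]
Then $\len{\cal Z}=\sum(a_i+b_i)$, and the $y_i$ are non-increasing. We need
four facts.

\smallskip
(i) {\em We have $b_i\leq y_{i-1}$.} Indeed, a cocycle vanishing on $G_{i-1}$
factors through $G/G_{i-1}$ and takes values in $M^{G_{i-1}}$.

(ii) {\em If $y_i=y_{i-1}$, then $b_i=0$.} In this case such a cocycle takes
values in $M^{G_i}$. Since $\tau_i$ is central modulo $G_{i-1}$, we have
$(\sigma-1)\xi(\tau_i)=(\tau_i-1)\xi(\sigma)=0$ for all $\sigma$.

(iii) {\em We have $a_i+b_i\leq n-d-y_i$.} Indeed,
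$V_i\subset(\tau_i-1)M$, and $\tau_i-1$ kills $M^{G_i}$.

(iv) {\em A character $\chi:M\rightarrow{\bf Q}/{\bf Z}$ is non-zero on at
most $n-d$ of the $V_i$.} Suppose that the orbits $G_i\chi$ and $G_{i-1}\chi$
are equal. Then some $\tau\in\tau_iG_{i-1}$ fixes $\chi$. Each element
$\xi(\tau_i)=\xi(\tau)$ of $V_i$ lies in $(\tau-1)M$, so $\chi(V_i)=0$. Hence
each $i$ with $\chi(V_i)\neq 0$ multiplies the size of the orbit by at least
$p$. All elements of $G\chi$ agree on $M^G$, so $\#G\chi\leq p^{n-d}$.

\smallskip
We now average (iv). Fix a composition series
$0=M_0\subset\cdots\subset M_d=M^G$. For $1\leq j\leq d$, fix a character of
$M^G$ that kills $M_{j-1}$ but not $M_j$, and let $\chi_j$ be a uniformly
random extension of it to $M$. For $a_i$ values of $j$ we have
$V_i\cap M_j\neq V_i\cap M_{j-1}$, and then $\chi_j(V_i)\neq 0$ always. For
the other values of $j$, the restriction of $\chi_j$ to $V_i+M^G$ is uniformly
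distributed among $p^{b_i}$ characters, at most one of which kills $V_i$.
Taking expectations in (iv), summing over $j$ and using $p\geq 2$, we get
\[
\sum_i\left(a_i+(d-a_i)(1-2^{-b_i})\right)\leq d(n-d).
\]
Therefore
\begin{equation}
\label{avg}
\len\Hloc(G,M)\leq (d-1)(n-d)+\sum_i\epsilon_i,\qquad
\epsilon_i=b_i-(d-a_i)(1-2^{-b_i}).
\end{equation}

Put $\kappa=n-2d$ and $e_i=\kappa-y_i$. Then (iii) says that
$d-a_i\geq b_i-e_i$. Clearly $\epsilon_i\leq b_i$. If $e_i<0$, then
$d-a_i\geq b_i+1$, so
\[
\epsilon_i\leq (b_i+1)2^{-b_i}-1\leq 0.
\]
If $b_i>e_i\geq 0$, then
\[
\epsilon_i\leq e_i+(b_i-e_i)2^{-b_i}\leq e_i+2^{-e_i-1}.
\]
The final bound also holds when $b_i\leq e_i$. Let $I$ be the set of $i$ with
$y_i<y_{i-1}$ and $e_i\geq 0$. By (i) and (ii),
\[
\sum_i\epsilon_i\leq\sum_{i\in I}\min(y_{i-1},\kappa-y_i)
+\sum_{i\in I}2^{-e_i-1}.
\]
The $e_i$ with $i\in I$ are distinct, so the second sum on the right is less
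than 1.

For $i\in I$ put $\alpha=y_i$ and $\beta=\min(y_{i-1},\kappa)$. Then
\[
\min(y_{i-1},\kappa-y_i)=\min(\beta,\kappa-\alpha)
\leq\sum_{\alpha<y\leq\beta}\min(y,\kappa+1-y).
\]
Indeed, both sides are 0 if $\alpha=\kappa$. Otherwise the first term of the
sum is $\min(\alpha+1,\kappa-\alpha)$, and each of the other
$\beta-\alpha-1$ terms is at least 1. The ranges of summation for different
$i$ are disjoint subsets of $\{1,\ldots,\kappa\}$, and for $\kappa\geq 0$ the
sum over that whole set is $\lfloor(\kappa+1)^2/4\rfloor$. For $\kappa<0$ the
set $I$ is empty. In either case (\ref{avg}) gives
\[
\len\Hloc(G,M)<(d-1)(n-d)+\left\lfloor\frac{(n-2d+1)^2}{4}\right\rfloor+1
=\left\lfloor\frac{(n-1)^2}{4}\right\rfloor+1.\qedhere
\]
\end{proof}

\begin{thm}
\label{sharp}
Let $\deg\phi=p^n$, and suppose that $q=p$ or $\mu_q\subset k$. Then the
kernel of $N$ on $H^1(k,A[\phi])$ has order at most
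$p^{\lfloor(n-1)^2/4\rfloor}$. In particular, the map
\[
J(k)/pJ(k)\rightarrow L_k^*/L_k^{*p},\qquad x\mapsto f(E)/u^p,
\]
has a kernel of dimension at most $g(g-1)$. For every $g$ and $p$ there is a
curve of genus $g$ over a number field, with a rational point, for which this
kernel has dimension exactly $g(g-1)$.
\end{thm}

\begin{proof}
The upper bounds follow from Propositions~\ref{loc} and \ref{bound} and
Corollary~\ref{old}. For the last statement we may assume $g\geq 2$.

Let ${\bf F}$ be the field with $p^g$ elements. Let $G=({\bf F},+)$ act on
${\bf F}^2$ by $t\cdot(a,b)=(a+tb,b)$. This preserves the form
${\rm Tr}_{{\bf F}/{\bf F}_p}(ab'-a'b)$, so
$G\subset{\rm Sp}_{2g}({\bf F}_p)$. For $t\neq 0$ the image of $t-1$ is
${\bf F}\times 0$. Hence every ${\bf F}_p$-linear map
$\lambda:{\bf F}\rightarrow{\bf F}$ gives a locally trivial cocycle
$t\mapsto(\lambda(t),0)$. It is a coboundary only if $\lambda$ is
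${\bf F}$-linear. This gives $g^2-g$ independent classes $\xi_i$ in
$\Hloc(G,{\bf F}^2)$.

The family of all tricanonically embedded smooth curves of genus $g$ has
geometric monodromy ${\rm Sp}_{2g}({\bf F}_p)$ on $p$-torsion
\cite[\S 5]{DM}. Apply Hilbert's irreducibility theorem through a generically
finite map from its base to affine space. We get a curve $C$ over a number
field whose Galois image on $J[p]$ contains ${\rm Sp}_{2g}({\bf F}_p)$. Let
$K_0$ be the fixed field of $G$, so that $\Gal(K_0(J[p])/K_0)=G$.

We finish as in \cite{DZ2}. Let $Y_i$ be the torsor under $J$ defined by
$\xi_i$. The variety $C\times\prod Y_i$ is geometrically irreducible. By
Hilbert's theorem again, it has a point over a finite extension $K$ of $K_0$
that is linearly disjoint from $K_0(J[p])$. The Galois group is still $G$ over
$K$, so the $\xi_i$ remain independent and locally trivial. They now lie in
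$\delta(J(K))$, and $N$ kills them by Proposition~\ref{loc}.
\end{proof}

So for each $g\geq 2$ and each $p$ there are curves for which no choice of
divisors satisfies Assumption~II. The bound also has a consequence that does
not involve curves.

\begin{cor}
\label{div}
Let $B$ be an abelian variety of dimension $g$ over a number field $K$. The
points of $B(K)$ that lie in $pB(K_v)$ for almost all $v$ form a subgroup of
$B(K)/pB(K)$ of dimension at most $g(g-1)$. This is optimal for every $g$
and $p$.
\end{cor}

\begin{proof}
By the Chebotarev density theorem, these are the points whose coboundary is
locally trivial (see \cite{DZ1,DP}). Apply Proposition~\ref{bound} and the
examples of Theorem~\ref{sharp}.
\end{proof}

\subsection{Higher powers of $p$}

Let $K$ be a number field and let $\phi$ be multiplication by $p^l$. Let
$\Phi_l$ be the group of elements of $N(H^1(K,J[p^l];S))$ that lie in
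$NF(J(K_v))$ for every $v\in S$. This is what Steps 5 to 7 of \cite{Sc}
produce if one uses Corollary~\ref{old} and ignores Assumption~II.

\begin{thm}
\label{deep}
There is an integer $c$, depending only on $J$, $K$ and $p$, such that for
every $l\geq 1$ the rule $N\xi\mapsto(p^c)_*\xi$ is a well-defined
homomorphism
\[
\Phi_{l+c}\rightarrow S^{p^l}(K,J).
\]
It is compatible with the maps from $J(K)$ to these two groups.
\end{thm}

\begin{proof}
Here $(p^c)_*$ is induced by $p^c:J[p^{l+c}]\rightarrow J[p^l]$, so the last
statement is clear. By (\ref{ker}), the kernel of $N$ at level $p^{l+c}$ over
a field $k$ is inflated from $\Gal(k(J[p^{l+c}])/k)$. Let $T$ be the $p$-adic
Tate module of $J$ and $V=T\otimes{\bf Q}_p$.

We first show that the rule is well defined. By Bogomolov's theorem
\cite{Bg}, the Galois image in ${\rm GL}(T)$ contains the scalar
$\sigma=1+p^c$ for all large $c$. Take $c\geq 2$, and let $\xi$ be a cocycle
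of $\Gal(K(J[p^{l+c}])/K)$ with values in $J[p^{l+c}]$. In this group
$\sigma^{p^l}=1$. So $\xi(\sigma)$ is killed by
$1+\sigma+\cdots+\sigma^{p^l-1}$, which has valuation $l$. Thus
$\xi(\sigma)\in J[p^l]=(\sigma-1)J[p^{l+c}]$, and after subtracting a
coboundary we have $\xi(\sigma)=0$. Since $\sigma$ is central,
$p^c\xi(\tau)=(\tau-1)\xi(\sigma)=0$ for all $\tau$.

Next let $G$ be the image of $\Gal(\overline{K_v}/K_v)$ in ${\rm GL}(T)$. We
claim that the image of $H^1(G,V/T)$ in $H^1(K_v,J)$ is finite. If $v$ does
not divide $p$, then $H^1(K_v,J)[p^\infty]$ is itself finite, by local duality
\cite[Chapter I, \S 3]{Mi2}. Suppose $v$ divides $p$. The cokernel of
$H^1(G,V)\rightarrow H^1(G,V/T)$ is a torsion subgroup of $H^2(G,T)$, which is
finitely generated over ${\bf Z}_p$ \cite{La}. So it suffices to show that
$H^1(G,V)$ maps to zero.

A class in $H^1(G,V)$ is an extension
$0\rightarrow V\rightarrow V'\rightarrow{\bf Q}_p\rightarrow 0$ of
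representations of $G$. Let $H$ be the Zariski closure of $G$ in
${\rm GL}(V')$, and let $\mathfrak g\subset\mathfrak h$ be the Lie algebras.
Then $[\mathfrak h,\mathfrak h]=[\mathfrak g,\mathfrak g]$ by
\cite[Corollary 7.9]{Bo}. The kernel of $H\rightarrow{\rm GL}(V)$ is a vector
group, whose Lie algebra $\mathfrak u$ is a subspace of
$\Hom({\bf Q}_p,V)=V$. As $G$ acts faithfully on $V$, we have
$[\mathfrak g,\mathfrak u]\subset\mathfrak u\cap\mathfrak g=0$. So
$\mathfrak u$ is fixed by an open subgroup of $G$. Since $J$ has finite
torsion over each finite extension of $K_v$, it follows that $\mathfrak u=0$.

Thus $V$ is a faithful representation of $H$, and $V'$ is a subquotient of a
sum of tensor products of $V$ and its dual. Hence $V'$ is de Rham. By
\cite[Example 3.11]{BK}, the classes of de Rham extensions are those coming
from $J(K_v)\otimes{\bf Q}$. These map to zero in $H^1(K_v,J)$, which proves
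the claim.

Take $c$ so large that $p^c$ kills these finite images at the archimedean
places, the places over $p$ and the places where $J$ has bad reduction. Let
$\xi\in H^1(K,J[p^{l+c}];S)$ with $N\xi\in\Phi_{l+c}$. For $v\in S$ we have
$\xi_v=\delta(x_v)+\eta_v$ with $x_v\in J(K_v)$ and $N\eta_v=0$. At the places
just listed, the image of $(p^c)_*\xi$ in $H^1(K_v,J)$ is $p^c$ times that of
$\eta_v$, so it is zero. At any other place of $S$, both $\delta(x_v)$ and
$\eta_v$ are unramified. So $\xi$ is unramified at all the remaining places,
where that is the Selmer condition.
\end{proof}

\section{An example where Assumption I fails}
\label{ex}

Let $C$ be the curve $y^2=-(x^2+1)(x^2+4)$ over ${\bf Q}$. Let
$K'={\bf Q}(i)$ and let $\sigma$ be complex conjugation. Take
$\Psi=\{0,T\}$, with $D_0=0$ and
\[
D_T=(i,0)+(-i,0)-(1,\sqrt{-10})-(1,-\sqrt{-10}).
\]
Then $\gamma_\sigma=1$, and the one non-trivial component of $r$ is
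$f=r(T,T)=(x^2+1)/(x-1)^2$. The component of $N$ at $T$ identifies $H^1(k,M)$
with $k^*/k^{*2}$. Since $C({\bf R})$ is empty, $f$ is positive on every good
divisor defined over ${\bf R}$.

Let $\infty_-$ be the point at infinity where $y/x^2=-i$, and let
$E=\infty_--(0,2i)$. From the identity $y^2+(x^2+2)^2=-x^2$ we see that
\[
h_\sigma=\frac{y-i(x^2+2)}{x}
\]
has divisor ${}^\sigma\! E-E$. So $[E]\in J({\bf Q})$. We find $f(E)=1$ and
$h_\sigma(D_T)=-1$. We may therefore take $u(T)=i$, and
\[
F([E])=f(E)/u(T)^2=-1.
\]
No rational or real divisor gives this value, so Assumption~I fails over both
${\bf Q}$ and ${\bf R}$. The uncorrected value $f(E)$ is a rational number,
but it lies in the wrong square class.

\section{Related results in the literature}
\label{lit}

Poonen and Schaefer \cite{PS} treat cyclic covers of the line, where the
explicit map can have a kernel of order $p$. Stoll and van Luijk \cite{SvL}
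remove that kernel by adding a function. The closest work to
Section~\ref{alg} is \cite{BPS}. Its Appendix~A augments the explicit maps so
as to obtain the Selmer group itself. There the level is prime to the
characteristic, and the functions are evaluated on rational zero-cycles, so on
a curve they reach only the classes that contain rational divisors. Creutz
\cite{Cr} uses generalized Jacobians to dispense with the resulting hypothesis
in a number of cases, including 2-descent on non-hyperelliptic curves. The
recent implementation by Misme \cite{Ms} requires a rational divisor of
degree~1. Where they apply, the fake descents of these papers use smaller
algebras than ours.

Lemma~\ref{H1} goes back to Chase and Waterhouse (see \cite{Wa}), and was made
algorithmic by P.~Bruin \cite{Br}. For elliptic curves, the maps $\partial$
and $N$ and the function $r$ appear in \cite{CFOSS}. Etienne \cite{Et}
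computes Selmer groups of finite Galois modules over number fields, with the
local conditions given as input. For $p$-descent on elliptic curves in
characteristic $p$, see Voloch \cite{Vo} and Ulmer \cite{Ul}. The factor in
(\ref{u}) is the rule for changing sections in Deligne's pairing
\cite[\S 1.3]{De}, which describes the Poincar\'e biextension of a Jacobian
(see also \cite{Go}). That description suggested the proof of
Theorem~\ref{main}.

The case $g=1$ of Theorem~\ref{sharp} is the injectivity statement of
\cite{DSS,SS}. For a given curve, the kernel can be computed from the Galois
action, as in \cite{BPS}. Work on $\Hloc$ has concentrated on criteria for its
vanishing and on examples where it does not vanish; see the survey \cite{DP}.
We know of no earlier version of Proposition~\ref{bound} or
Corollary~\ref{div}. When $G$ acts trivially on $M/M^G$, the question is one
about the reflexive closure of a space of operators, for which a quadratic
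bound over algebraically closed fields is proved in \cite{AKM}. We do not
claim that Proposition~\ref{bound} is optimal for odd $n$, or for $J[p^l]$
with $l>1$.

Homotheties are used to control cohomology, as in the first part of the proof
of Theorem~\ref{deep}, in \cite[\S 3]{St}. The use of Lie algebras for such
questions goes back to \cite{Se}. We have not made the constant $c$ explicit.

\end{document}
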